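# Duality for invertible two-letter substitutions from one 2×2 determinant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berthé, Frettlöh and Sirvent proved that three duals of a primitive invertible two-letter substitution generate equivalent hulls: the inverse automorphism, the Arnoux–Ito dual map, and the Galois dual tile-substitution. We give a short, self-contained proof. It rests on the identity $J\Omega J^{T}=(\det J)\,\Omega$ for one $2\times2$ matrix $J$ of Laurent polynomials, whose determinant is a monomial. The classification of selfdual substitutions follows.

## 1. The theorem

The definitions are those of [BFS]. Let $F$ be the free group on $a,b$, and let $A\colon F\to\mathbb Z^2$ be the abelianisation, with $A(i)=e_i$. A *substitution* is an endomorphism $\sigma$ of $F$ such that $\sigma(a)$ and $\sigma(b)$ are nonempty positive words. Its matrix has columns $A(\sigma(a))$ and $A(\sigma(b))$. It is *primitive* if some power of this matrix is positive. We call it *special* if it is an automorphism and its matrix has determinant $1$.

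The *hull* $\mathcal X_\sigma$ consists of the bi-infinite words each of whose factors occurs in some $\sigma^n(i)$. The *mirror* $\tilde\sigma$ is obtained by reversing the words $\sigma(a)$ and $\sigma(b)$. The automorphism $E$ exchanges $a$ and $b$.

Fix a special $\sigma$ with matrix $M$. For a letter $i$, the index "$\sigma(j)=piq$" runs over both letters $j$ and all occurrences of $i$ in $\sigma(j)$, with prefix $p$ and suffix $q$.

**The reciprocal.** Put $\bar\sigma=\tau\sigma^{-1}\tau$, where $\tau(a)=a^{-1}$ and $\tau(b)=b$.

**The dual map.** A *strand* is a path in $\mathbb Z^2$ with steps $e_a$ and $e_b$, coded by $a$ and $b$. Its edges $(W,i)$ run from $W$ to $W+e_i$. For a substitution $\rho$ with matrix $N$, the map $E_1(\rho)$ sends the finite strand from $W$ with code $w$ to the strand from $NW$ with code $\rho(w)$.

A *dual strand* has steps $-e_b$ and $e_a$, coded by $a$ and $b$ respectively (as in [BFS, Example 4.9]). Its edges are $(W,a^*)$, from $W+e_b$ to $W$, and $(W,b^*)$, from $W$ to $W+e_a$. A finite dual strand is identified with the formal sum of its edges. The dual map is the linear map

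$$E_1^*(\sigma)(W,i^*)=\sum_{\sigma(j)=piq}\bigl(M^{-1}(W+A(q)),\,j^*\bigr).$$

Since $Me_j=A(p)+e_i+A(q)$, this can be written as

$$E_1^*(\sigma)(e_i-V,i^*)=\sum_{\sigma(j)=piq}\bigl(e_j-M^{-1}(V+A(p)),\,j^*\bigr).\tag{1}$$

The *dual substitution* $\sigma^*$ sends $i$ to the code of $E_1^*(\sigma)(0,i^*)$.

The space $\mathbf X_\rho$ consists of the bi-infinite strands each of whose finite pieces lies in some $E_1(\rho)^n(W,i)$. The space $\mathbf X^*_\sigma$ is defined in the same way from dual strands and $E_1^*(\sigma)^n(W,i^*)$.

**The star-dual.** Let $\sigma$ be primitive, with Perron eigenvalue $\lambda>1$ and left eigenvector $(1,\ell)$. A prime denotes conjugation in the quadratic field $\mathbb Q(\lambda)$, so $\lambda'=\lambda^{-1}$. Put $h(X)=X_a+\ell'X_b$.

The tile-substitution $s$ of $\sigma$ has digits $A(p)_a+\ell A(p)_b$. Transposing and conjugating its digit matrix gives the *star-dual* $s^\star$. Its prototiles are the nonempty compact sets $T_a,T_b\subset\mathbb R$ satisfying the subdivision rule

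$$\lambda T_i=\bigcup_{\sigma(j)=piq}\bigl(T_j+h(A(p))\bigr).\tag{2}$$

There is at most one solution, because the largest Hausdorff distance $\delta$ between corresponding sets of two solutions satisfies $\lambda\delta\le\delta$. The space $\mathbb X_{s^\star}$ consists of the tilings each of whose finite patches lies in a translate of some $(s^\star)^n(T_i)$. A tiling by intervals is coded by reading its tiles from left to right.

Two of these spaces are *equivalent*, written $\cong$, if their sets of codes agree, possibly after applying $E$.

> **Theorem.** Let $\sigma$ be special.
>
> 1. $\bar\sigma$ is a substitution.
> 2. $E_1^*(\sigma)$ maps finite dual strands to finite dual strands, and $\sigma^*=E\bar\sigma E$.
>
> If $\sigma$ is also primitive, then:
>
> 3. The prototiles of $s^\star$ are intervals. The tiles in (2) have disjoint interiors and spell $\sigma^*(i)$ from right to left.
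> 4. $\mathbf X^*_\sigma\cong\mathbf X_{\sigma^*}\cong\mathcal X_{\bar\sigma}\cong\mathcal X_{\sigma^*}\cong\mathbb X_{s^\star}$.

Part 4 is the main theorem of Berthé, Frettlöh and Sirvent [BFS, Theorem 5.10]. Parts 1–3 show that the objects in it are well defined, and identify the substitutions themselves.

## 2. Previous proofs and what is new

The proof in [BFS] uses the following ingredients:

- the theorem of Wen and Wen [WW] on generators of the monoid of invertible substitutions;
- the Arnoux–Ito theorem [AI] on invariance of the stepped line, together with a twelve-case check on generators;
- Nielsen's theorem [N] that automorphisms of $F$ with the same matrix differ by an inner automorphism;
- one direction of Séébold's rigidity theorem [S];
- the theorem that the Rauzy fractals of an invertible substitution are intervals [La, BEIR].

Other proofs of the separate parts are known. Ei and Ito [EI] reproved the Wen–Wen theorem and showed that the dual map preserves connectedness. The relation between the dual map and the inverse automorphism is due to Ei [E], who works in arbitrary rank. It is also treated by Berthé, de Luca and Reutenauer [BLR]. The description of the dual tiles as translates of projected edges is in [BEIR].

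**What is new is the proof, which assumes none of these results.** The single identity (4) below gives both the combinatorial structure of $\sigma$ and the action of the dual map on all dual strands at once. The star-dual is then an affine projection of that action. There is no stepped line, no limit construction of Rauzy fractals, no theory of Sturmian words, and no evaluation of dual maps on generators. One short Euclidean induction remains, and it reproves the cases of [WW] and [N] that we need.

The matrix $J$ is the abelianised Jacobian of Fox [F], and (3) is his chain rule. That $\det J$ is a unit is a classical observation, used for example by Bachmuth [B]. The near-commutation of $\sigma(a)$ and $\sigma(b)$ in Step 2 is familiar from standard words [Lo, Chapter 2]. All three facts are proved below. I have not found this derivation of the duality theorem in the literature.

## 3. Proof of the theorem

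### Step 1. The determinant

Let $\Lambda=\mathbb Z[x^{\pm1},y^{\pm1}]$ and write $z^W=x^{W_a}y^{W_b}$. Represent the edge from $W$ to $W+e_i$ by the column $z^We_i\in\Lambda^2$. Represent the reversed edge by its negative, and a path by the sum of its edges. For $w\in F$, let $[w]\in\Lambda^2$ be the path from $0$ spelled by $w$. Then

$$[vw]=[v]+z^{A(v)}[w].$$

Let $J$ be the matrix with columns $[\sigma(a)]$ and $[\sigma(b)]$. Write $c\mapsto c^M$ for the ring automorphism $z^W\mapsto z^{MW}$, applied entrywise. Then

$$[\sigma(w)]=J\,[w]^M\qquad(w\in F).\tag{3}$$

Indeed, the two sides agree on $a$ and $b$, and both obey the rule $g(vw)=g(v)+z^{MA(v)}g(w)$, which determines $g$ from $g(a)$ and $g(b)$.

Taking $w=\sigma^{-1}(a)$ and $w=\sigma^{-1}(b)$ in (3) shows that $J$ is invertible over $\Lambda$. The units of $\Lambda$ are the elements $\pm z^P$, as one sees by comparing the lexicographically highest and lowest terms of a product. At $x=y=1$ we have $J=M$. Hence $\det J=z^P$ for some $P\in\mathbb Z^2$, that is,

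$$\boxed{\,J\,\Omega\,J^T=z^P\,\Omega\,}\qquad\text{where }\ \Omega=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.\tag{4}$$

### Step 2. Euclid's algorithm

Write $\varphi\sim\psi$ if the automorphisms $\varphi$ and $\psi$ differ by an inner automorphism. This relation respects composition.

**Lemma.** *If $\sigma$ is special, so is $\bar\sigma$. If $\sigma$ and $\psi$ are special and have the same matrix, then $\sigma\sim\psi$. If they are moreover primitive, then $\mathcal X_\sigma=\mathcal X_\psi$.*

*Proof.* Put $u=\sigma(a)$, $v=\sigma(b)$ and $d=(x-1,\,y-1)^T$. Telescoping along a path gives $[w]^Td=z^{A(w)}-1$. Hence, by (4),

$$[uv]-[vu]=(z^{A(u)}-1)[v]-(z^{A(v)}-1)[u]=J\Omega J^Td=z^P\binom{1-y}{x-1}.$$

Set $x=y=t$. For a positive word $w=w_0w_1\cdots$, the first entry of $[w]$ becomes $\sum_{w_k=a}t^k$. The first entry on the right becomes $t^m-t^{m+1}$, where $m=P_a+P_b$. So $uv$ and $vu$ differ in exactly two positions, which are adjacent. Their longest common prefix and longest common suffix therefore have total length $|u|+|v|-2$.

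If $|u|\ne|v|$, this prefix or this suffix has length at least $\min(|u|,|v|)$. So the longer of $u,v$ begins or ends with the shorter. Deleting that copy gives $\sigma=\sigma_1G$, where $\sigma_1$ is special and has smaller total length. Here $(G(a),G(b))$ is

$$(a,ab)\ \text{ or }\ (a,ba)\quad\text{if }|u|<|v|,\qquad\qquad(ba,b)\ \text{ or }\ (ab,b)\quad\text{if }|u|>|v|.$$

If $|u|=|v|$, this common column sum of $M$ divides $\det M=1$, so $\sigma$ is the identity.

Now induct on $|u|+|v|$. The operation $G\mapsto\bar G$ fixes the first two substitutions listed and exchanges the last two. Hence $\bar\sigma=\bar G\,\bar\sigma_1$ is special.

If $\psi$ also has matrix $M$, it falls in the same case as $\sigma$, say $\psi=\psi_1G'$. The two choices in each case differ by conjugation by a letter, so $G\sim G'$. Thus $\sigma_1$ and $\psi_1$ have the same matrix, and induction gives $\sigma\sim\psi$.

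It follows that the positive words $\sigma^n(a)$ and $\psi^n(a)$ are conjugate in $F$, so they are cyclic shifts of each other. If $\sigma$ is primitive, any factor of any $\sigma^k(i)$ has two disjoint occurrences in $\sigma^n(a)$ for large $n$. A cyclic shift cuts at most one of them, so the factor occurs in $\psi^n(a)$. By symmetry, $\mathcal X_\sigma=\mathcal X_\psi$. ∎

This proves part 1.

### Step 3. The dual map

Let $\theta=\tau E$. Then $\theta(a)=b$ and $\theta(b)=a^{-1}$, and $\theta$ has matrix $\Omega$. Put

$$\rho=E\bar\sigma E=\theta^{-1}\sigma^{-1}\theta .$$

By the Lemma, $\rho$ is special. Its matrix is $\Omega^{-1}M^{-1}\Omega=M^T$. With $\mathbf 1=e_a+e_b$, define the affine map

$$f(X)=\mathbf 1-M^{-1}(P+\mathbf 1-X).$$

**Claim.** *$E_1^*(\sigma)$ maps the dual strand from $X$ to $Y$ with code $w$ to the dual strand from $f(X)$ to $f(Y)$ with code $\rho(w)$.*

*Proof.* Apply the half-turn $X\mapsto\mathbf 1-X$ to dual edges and record the result in $\Lambda^2$. This gives an injective additive map $\kappa$ on formal sums of dual edges, with

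$$\kappa(e_i-V,i^*)=z^V\Omega e_i .$$

It sends the dual strand from $X$ with code $w$ to $z^{\mathbf 1-X}[\theta(w)]$.

For $S=(e_i-V,i^*)$, formula (1) and the definition of $J$ give

$$\kappa\bigl(E_1^*(\sigma)S\bigr)^M=\sum_{\sigma(j)=piq}z^{V+A(p)}\,\Omega e_j=z^V\Omega J^Te_i .$$

Multiplying by $J$ and using (4), we get

$$J\,\kappa\bigl(E_1^*(\sigma)S\bigr)^M=z^P\kappa(S).\tag{5}$$

By additivity, (5) holds for every formal sum $S$.

Now let $S$ be the dual strand from $X$ with code $w$, and let $S'$ be the one from $f(X)$ with code $\rho(w)$. By (3),

$$J\,\kappa(S')^M=z^{M(\mathbf 1-f(X))}\,[\sigma\theta\rho(w)]=z^{P+\mathbf 1-X}\,[\theta(w)]=z^P\kappa(S).$$

Since $J$ is invertible and $\kappa$ is injective, comparison with (5) gives $E_1^*(\sigma)S=S'$. Finally, the displacement of $S'$ is $-A(\theta\rho(w))=-M^{-1}A(\theta(w))=M^{-1}(Y-X)$, so $S'$ ends at $f(Y)$. ∎

Taking $w$ to be a letter gives $\sigma^*=\rho$. This proves part 2.

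### Step 4. The star-dual

From now on $\sigma$ is primitive. Conjugating the eigenvector equation gives $(1,\ell')M=\lambda^{-1}(1,\ell')$, so $h(M^{-1}X)=\lambda h(X)$. Also $\ell'<0$, because $M_{aa}+\ell'M_{ba}=\lambda^{-1}<1\le M_{aa}$.

Since $1$ is not an eigenvalue of $M$, the map $f$ has a fixed point $O\in\mathbb R^2$. Put

$$\pi(X)=\lambda^{-1}h(O-X).$$

Then $\pi\circ f=\lambda\pi$. Since $h(e_a)>0$ and $h(-e_b)>0$, the map $\pi$ is strictly decreasing along every dual strand.

Let $T_i$ be the interval onto which $\pi$ maps the edge $(e_i,i^*)$. We project $E_1^*(\sigma)(e_i,i^*)$ by $\pi$ and describe the result in two ways.

- By (1), its edges are $(e_j-M^{-1}A(p),j^*)$ for $\sigma(j)=piq$. They project onto the intervals $T_j+h(A(p))$.
- By the Claim, it is a dual strand with code $\sigma^*(i)$, and its endpoints are the $f$-images of those of $(e_i,i^*)$. So it projects bijectively onto $\lambda T_i$, from right to left.

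Hence the intervals $T_i$ solve (2), the tiles have disjoint interiors, and they spell $\sigma^*(i)$ from right to left. This proves part 3.

### Step 5. The hulls

Since $\sigma^*=\rho=E\bar\sigma E$, we have $\mathcal X_{\sigma^*}=E(\mathcal X_{\bar\sigma})$.

The maps $f$ and $M^T$ permute $\mathbb Z^2$. So, as $W$ varies, $E_1^*(\sigma)^n(W,i^*)$ runs through all dual strands with code $\rho^n(i)$, by the Claim. Likewise $E_1(\rho)^n(W,i)$ runs through all strands with that code. Hence both $\mathbf X^*_\sigma$ and $\mathbf X_{\sigma^*}$ have $\mathcal X_{\sigma^*}$ as their set of codes.

By part 3, the set of codes of $\mathbb X_{s^\star}$ is $\mathcal X_{\tilde\rho}$. Now $\tilde\rho=\iota\rho\iota$, where the automorphism $\iota$ inverts both letters. So $\tilde\rho$ is special and has the same primitive matrix $M^T$ as $\rho$. The Lemma gives $\mathcal X_{\tilde\rho}=\mathcal X_{\sigma^*}$. This proves part 4 and completes the proof. ∎

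**Example.** For $\sigma\colon a\mapsto aba,\ b\mapsto ab$ we have

$$J=\begin{pmatrix}1+xy&1\\x&x\end{pmatrix},\qquad\det J=x^2y,\qquad f(X)=M^{-1}X,\qquad\sigma^*\colon a\mapsto baa,\ b\mapsto ba .$$

With $\phi$ the golden ratio, Step 4 gives $\lambda T_a=[-1,\phi^{-1}]$ and $\lambda T_b=[\phi^{-1},\phi]$. These are the Rauzy intervals computed in [BFS]. From left to right they are tiled as $aab$ and $ab$, so the reversal in part 3 does occur.

## 4. Selfduality

The classification results of [BFS] now follow quickly. Let $\sigma$ be primitive and special. It is *selfdual* if $\sigma\sim\bar\sigma$ or $\sigma\sim E\bar\sigma E$.

**Corollary 1** ([BFS, Theorem 6.4]). *The following are equivalent.*

1. *$\sigma$ is selfdual.*
2. *$M$ has the form $\begin{pmatrix}m&k\\ (m^2-1)/k&m\end{pmatrix}$ or $\begin{pmatrix}m&k\\ k&(k^2+1)/m\end{pmatrix}$.*
3. *$B^{-1}MB=M^{-1}$ for $B=\operatorname{diag}(-1,1)$ or $B=\Omega$.*
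4. *$C^TMC=M^T$ for $C=\begin{pmatrix}0&1\\1&0\end{pmatrix}$ or $C=I$.*

*Proof.* Write $M=\begin{pmatrix}m&k\\ l&n\end{pmatrix}$. Then $mn-kl=1$ and $m,k\ge1$. The matrices of $\bar\sigma$ and $E\bar\sigma E$ are $\begin{pmatrix}n&k\\ l&m\end{pmatrix}$ and $M^T$. Inner automorphisms do not change the matrix, so the Lemma shows that $\sigma$ is selfdual exactly when $m=n$ or $k=l$. In each of conditions 2–4, the first alternative says $m=n$ and the second says $k=l$. ∎

Let $(1-\alpha,\alpha)^T$ and $(1-\alpha^*,\alpha^*)^T$ be the Perron eigenvectors of the matrices of $\sigma$ and $\sigma^*$.

**Corollary 2** ([BFS, Theorem 6.7]). *The following are equivalent.*

1. *$\alpha=\alpha^*$.*
2. *$2\alpha\alpha'=\alpha+\alpha'-1$.*
3. *$\alpha=[0;1+n_1,\overline{n_2,\dots,n_k,n_1}]$ or $\alpha=[0;1,\overline{n_1,\dots,n_k}]$, where $n_1\cdots n_k$ is a palindrome.*

*Proof.* The matrix of $\sigma^*$ is $M^T$. Its $\lambda$-eigenline is the orthogonal complement of the $\lambda'$-eigenvector $(1-\alpha',\alpha')^T$ of $M$. So condition 1 says $(1-\alpha)(1-\alpha')+\alpha\alpha'=0$, which is condition 2.

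Let $\xi>1$ be the larger of $(1-\alpha)/\alpha$ and its reciprocal. Condition 2 says $\xi=-1/\xi'$. We use Galois' theorem [G]: a quadratic irrational $\xi>1$ has a purely periodic expansion $[\overline{n_1,\dots,n_k}]$ if and only if $-1<\xi'<0$, and in that case $-1/\xi'=[\overline{n_k,\dots,n_1}]$. So condition 2 holds exactly when $\xi$ is purely periodic with palindromic period. Since $\alpha=1/(1+\xi)$ or $\alpha=1/(1+1/\xi)$, this is condition 3. ∎
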